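# One Gabor window for all non-rational lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakobsen and Luef proved that each non-rational lattice in $\mathbb R^{2m}$ of covolume less than one admits a Gabor frame with a window in the Feichtinger algebra. The window depends on the lattice, as it does in the later classification of all lattices that admit such a window. We prove that a single Schwartz function generates a frame for all non-rational lattices of covolume less than one simultaneously. A generic Schwartz function has this property, and so, almost surely, does an explicit random Hermite series. We determine exactly the symplectic classes of closed cocompact subgroups throughout which a generic window generates a frame. The results hold for multi-window super Gabor frames.

## 1. Introduction

Fix integers $m,n,d\ge1$. On $\mathbb R^{2m}$ put
$$\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-\omega'\cdot x,\qquad \rho(x,\omega)f(t)=e^{-\pi i x\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x).$$
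Then $\rho(u)\rho(v)=e^{\pi i\sigma(u,v)}\rho(u+v)$. We write $\mathcal S$ for the Schwartz space and $S_0$ for the Feichtinger algebra on $\mathbb R^m$.

A *window* is a matrix $g\in S_0^{n\times d}$, with rows $g_1,\dots,g_n$. Let $\Lambda\subset\mathbb R^{2m}$ be a closed cocompact subgroup. We say that $g$ is a *$\Lambda$-frame* if, for some $A,B>0$,
$$A\|f\|^2\le\sum_{j=1}^n\int_\Lambda|\langle f,\rho(\lambda)g_j\rangle|^2\,d\lambda\le B\|f\|^2\qquad(f\in L^2(\mathbb R^m;\mathbb C^d)).$$
These are the $n$-multi-window $d$-super Gabor frames of [JL]. Lattices carry counting measure, and ordinary Gabor frames are the case $n=d=1$.

The adjoint group is $\Lambda^\circ=\{u:\sigma(u,\Lambda)\subset\mathbb Z\}$. The *symplectic class* of $\Lambda$ is $\{S\Lambda:S\in\mathrm{Sp}(2m,\mathbb R)\}$. A lattice $\Lambda$, of covolume $\operatorname{vol}\Lambda$, is *rational* if $\sigma(\Lambda,\Lambda)\subset\mathbb Q$. In that case put
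$$q=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2},\qquad p=[\Lambda^\circ:\Lambda\cap\Lambda^\circ]^{1/2},\qquad \Delta(\Lambda)=nq-dp .$$
The numbers $p,q$ are integers, and $\operatorname{vol}\Lambda=p/q$ (see Section 6).

### Best previously known results

For **one lattice at a time** and $d=1$, the existence problem is solved.

* Jakobsen and Luef [JL, Theorem 5.4, Corollary 5.6] proved that a non-rational lattice with $\operatorname{vol}\Lambda<n$ admits a frame with $n$ windows in $S_0$. For a general closed cocompact subgroup they showed that some finite $n$ suffices.
* Enstad, Thiel and Vilalta [ETV] obtained Schwartz windows, also for rational lattices with $\Delta\ge m$.
* De Dios Pont, Liehr and Taylor [DLT] found lattices of covolume less than one with no frame window in $S_0$.
* Caragea, Kolountzakis and Pfander [CKP] and Caragea and Pfander [CP] completed the classification. Windows in $\mathcal S$, or in $S_0$, exist exactly when $\operatorname{vol}\Lambda<n$ and, if $\Lambda$ is rational, $\Delta\ge m$.

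Less is known for **one fixed window**. Let $n=d=1$.

* For $m=1$, the Gaussian works for every lattice of covolume less than one, by the theorem of Lyubarskii and Seip–Wallstén. Belov and Kulikov [BK] proved a one-dimensional genericity result for compactly supported windows and rectangular lattices of irrational density.
* For $m\ge2$, the Gaussian fails on lattices of arbitrarily small covolume, including non-rational ones: take a product lattice with one sparse factor (cf. [PR]). Luef and Wang [LW] proved that it works for almost every lattice of covolume less than $m!/m^m$.

To my knowledge, for $m\ge2$ no window was known to work for all non-rational lattices of covolume less than one, or even for all those of sufficiently small covolume.

### New results

Call a closed cocompact subgroup $\Lambda$ **favourable** if it is

* (a) non-discrete, or
* (b) a non-rational lattice with $d\operatorname{vol}\Lambda<n$, or
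* (c) a rational lattice with $2(\Delta(\Lambda)+1)>m(2m+3)$.

This property depends only on the symplectic class.

Let $\varphi_\alpha$, $\alpha\in\mathbb N_0^m$, be the orthonormal Hermite functions, with $\varphi=\varphi_0=2^{m/4}e^{-\pi|t|^2}$. Let $\xi_\alpha$ be $n\times d$ matrices all of whose entries are independent standard complex Gaussians, and put
$$g_{\rm rand}=\sum_\alpha e^{-|\alpha|}\xi_\alpha\varphi_\alpha .$$

**Theorem 1.** *Let $X$ be $\mathcal S^{n\times d}$ or $S_0^{n\times d}$.*

1. *The set of $g\in X$ that are $\Lambda$-frames for **all** favourable $\Lambda$ simultaneously is residual in $X$. It contains $g_{\rm rand}$ almost surely.*
2. *If $\Lambda$ is not favourable, the set of $g\in X$ that are frames for every member of the symplectic class of $\Lambda$ is nowhere dense.*

*Consequently, a generic window is a frame throughout a symplectic class if and only if that class is favourable.*

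**Corollary 2.** *Let $n=d=1$. For generic $g\in\mathcal S(\mathbb R^m)$, and almost surely for $g=g_{\rm rand}$, the system $\{\rho(\lambda)g\}_{\lambda\in\Lambda}$ is a frame for all of the following lattices:*

1. *every non-rational lattice of covolume less than $1$;*
2. *every lattice of covolume less than $2/(m(2m+3))$;*
3. *for each $\eta>0$, every lattice of covolume at most $1-\eta$ outside finitely many symplectic classes;*
4. *every lattice $\alpha\mathbb Z^m\times\beta\mathbb Z^m$ with $\alpha,\beta>0$ and $\alpha\beta<1$.*

The sharpness in Theorem 1 concerns generic windows. A special window can do better, as the Gaussian does for $m=1$. For $m\ge2$ we do not decide whether some special window covers every lattice allowed by [CKP, CP].

### Method

Rational lattices are handled by finite-dimensional transversality. For non-rational lattices we need a substitute, which has three steps.

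First, we construct windows $h_1,\dots,h_k$, with $k$ large, for which the linear pencil $\sum z_ih_i$ is nonsingular in a strong sense. This uses Rieffel's comparison theorem, as [JL] does, and the classical fact that polynomial multiplication has no zero divisors, which also appears in [DLT].

Second, a Macaulay matrix turns each nonzero $z$ for which $g+\sum z_ih_i$ fails on some nearby lattice into a joint approximate eigenvalue of $k$ operators.

Third, we show that all these eigenvalues together form a null set. Here we use Siegel's auxiliary polynomial method. Related arguments are used to prove pluripolarity; compare [CLP].

## 2. Preliminaries

For a discrete subgroup $\Gamma$ and a matrix $g$ over $S_0$ of any size, define the synthesis operator on vector-valued $\ell^2(\Gamma)$ by
$$D_g^\Gamma c=\sum_{\gamma\in\Gamma}(\rho(\gamma)g)\,c(\gamma).$$
If $\Gamma=M\mathbb Z^{2m}$ with $M\in \mathrm{GL}_{2m}(\mathbb R)$, we index by $\mathbb Z^{2m}$ and write $D_g(M)$. Let $\mathcal H$ be the space of finite linear combinations of Hermite functions. We use the following published results.

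**(F1) Duality and density** [JL, Theorem 4.22, Lemma 4.9]. A window $g$ is a $\Lambda$-frame if and only if $D_g^{\Lambda^\circ}$ is bounded below. If $\Lambda$ is a lattice and $g\in (L^2)^{n\times d}$ satisfies the frame inequalities, then $d\operatorname{vol}\Lambda\le n$. If moreover $A=B=1$, then $\|g\|_2^2=d\operatorname{vol}\Lambda$.

**(F2) The Feichtinger algebra** [G, Chapters 11–12]. The spaces $\mathcal H$ and $C_c^\infty$ are dense in $\mathcal S$ and in $S_0$. The inclusions $\mathcal S\subset S_0\subset W(C,\ell^1)$ are continuous, and each $\rho(u)$ is isometric on $S_0$. Locally uniformly in $M\in\mathrm{GL}_{2m}(\mathbb R)$,
$$\sum_j|\langle f,\rho(Mj)g\rangle|\le C\|f\|_{S_0}\|g\|_{S_0},\qquad \|D_g(M)\|\le C\|g\|_{S_0}.$$

**(F3) Wiener's lemma** [B]. If $T$ is invertible on $\ell^2(\mathbb Z^{2m};\mathbb C^t)$ and its block entries satisfy $\sum_j\sup_l\|T_{l,l+j}\|<\infty$, then so do those of $T^{-1}$.

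**(F4) Non-rational noncommutative tori** [R2, Theorems 6.1 and 7.1]. Let $\mathcal B=A_\theta$, where $\theta$ has an irrational entry. Let $\tau$ be the canonical trace, extended to matrices without normalization. Every class in $K_0(\mathcal B)$ of positive trace is represented by a projection, and projections satisfy cancellation.

Hence, if $E,E'$ are projections in matrix algebras over $\mathcal B$ and $\tau(E)<\tau(E')$, then $E$ is equivalent to a subprojection of $E'$. Also, the traces of such projections are dense in $(0,\infty)$, since $\tau(K_0(\mathcal B))\supset\mathbb Z+\theta_{ij}\mathbb Z$ by [R1].

Recall also that $(S\Lambda)^\circ=S\Lambda^\circ$ for symplectic $S$. For a lattice, $\operatorname{vol}\Lambda^\circ=1/\operatorname{vol}\Lambda$, and $\Lambda^\circ$ is rational exactly when $\Lambda$ is.

### Twisted convolution

For matrix-valued $\ell^1$ sequences $a,b$ on $\mathbb Z^{2m}$, put
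$$(\operatorname{Op}_M(a)c)(l)=\sum_je^{-\pi i\sigma(Ml,Mj)}a(j)c(l+j),$$
$$(a\,\natural_M\,b)(l)=\sum_{j+j'=l}e^{-\pi i\sigma(Mj,Mj')}a(j)b(j').$$
Then $\|\operatorname{Op}_M(a)\|\le\|a\|_1$ and $\operatorname{Op}_M(a)\operatorname{Op}_M(b)=\operatorname{Op}_M(a\,\natural_M\,b)$. The unit is $\delta I$, where $\delta$ is the point mass at $0$.

For matrices $f,g$ over $S_0$ with equally many rows, set
$$a_M^{f,g}(j)=\int f(t)^*(\rho(Mj)g)(t)\,dt .$$
The multiplication rule for $\rho$ gives
$$D_f(M)^*D_g(M)=\operatorname{Op}_M(a_M^{f,g}),\tag{1}$$
$$D_g(M)\operatorname{Op}_M(a)=D_{g'}(M),\qquad g'=\sum_j(\rho(-Mj)g)\,a(j).\tag{2}$$
The map $(f,g,M)\mapsto a_M^{f,g}\in\ell^1$ is continuous. Indeed, continuity in $M$ for Schwartz $f,g$ follows from dominated convergence, and the general case follows from (F2).

We need the following form of the stability theorem of Feichtinger and Kaiblinger [FK].

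**Lemma 3.** *Let $g$ be a matrix over $S_0$ such that $D_g(M_0)$ is bounded below. There is a matrix $f$ over $\mathcal H$, of the same size, such that*
$$\|\delta I-a_M^{f,g'}\|_1<\tfrac12$$
*for all $(g',M)$ near $(g,M_0)$. In particular, $D_{g'}(M)$ is bounded below for these $(g',M)$.*

*Proof.* The operator $T=D_g(M_0)^*D_g(M_0)$ is invertible. By (1) and (F3), the sequence $b=T^{-1}(\delta I)$, computed column by column, lies in $\ell^1$. So $f_0=\sum_j(\rho(M_0j)g)b(j)$ has entries in $S_0$, and $D_g(M_0)^*f_0=\delta I$. Taking matrix adjoints gives $a_{M_0}^{f_0,g}=\delta I$.

Approximate $f_0$ by a matrix $f$ over $\mathcal H$ and use continuity. The last claim holds because $D_f(M)^*D_{g'}(M)$ is then invertible. ∎

Thus, for compact $K\subset\mathrm{GL}_{2m}(\mathbb R)$, the set
$$\mathcal W(K)=\{g\in S_0^{n\times d}:D_g(M)\text{ is bounded below for every }M\in K\}$$
is open.

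### Large sets of windows

Let $\mathcal G$ be the space of $f\in L^2$ satisfying $|\langle f,\rho(u)\varphi\rangle|\le Ce^{-c|u|^2}$ for some $C,c>0$. It is contained in $\mathcal S$. Identifying $u\in\mathbb R^{2m}$ with a point of $\mathbb C^m$, we have
$$|\langle\varphi_\alpha,\rho(u)\varphi\rangle|=(\pi^{|\alpha|}/\alpha!)^{1/2}|u^\alpha|e^{-\pi|u|^2/2}.$$
If $f=\sum c_\alpha\varphi_\alpha$ with $\sum2^{|\alpha|}|c_\alpha|^2<\infty$, Cauchy–Schwarz therefore gives $|\langle f,\rho(u)\varphi\rangle|\le Ce^{-\pi|u|^2/4}$. Hence $\mathcal H\subset\mathcal G$, and $g_{\rm rand}\in\mathcal G^{n\times d}$ almost surely.

Write $z\cdot h=\sum z_ih_i$. Call an open set $\mathcal W\subset S_0^{n\times d}$ **large** if there are finitely many $h_1,\dots,h_k\in\mathcal H^{n\times d}$ such that, for each $g\in\mathcal G^{n\times d}$,
$$g+z\cdot h\in\mathcal W\quad\text{for Lebesgue-almost every }z\in\mathbb C^k.$$

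**Lemma 4.** *A countable intersection of large sets meets $X$ in a residual set, and contains $g_{\rm rand}$ almost surely.*

*Proof.* It suffices to treat one large set $\mathcal W$. The set $\mathcal W\cap X$ is open in $X$. It is dense, because we may take $g\in\mathcal H^{n\times d}$ and $z$ arbitrarily small.

Let $V$ be the space of matrix Hermite sums of degree at most $N$, with $N$ so large that all $h_i\in V$. Write $g_{\rm rand}=g'+g''$, where $g'\in V$ has a Lebesgue density and is independent of the tail $g''$.

Fix $g''\in\mathcal G^{n\times d}$, and let $F$ be the closed set $\{x\in V:x+g''\notin\mathcal W\}$. Since $\mathcal W$ is large,
$$\int_V\int_{|z|\le1}1_F(x+z\cdot h)\,dz\,dx=0 .$$
By Tonelli's theorem and translation invariance, $F$ is a null set. Hence $g'\notin F$ almost surely. ∎

## 3. A nonsingular pencil of windows

Fix $k\ge1$. Let $\mathcal I_r=\{\alpha\in\mathbb N_0^k:|\alpha|=r\}$, and let $e_1,\dots,e_k$ be the unit multi-indices. For operators $T_1,\dots,T_k:\mathcal X\to\mathcal Y$ and $r\ge1$, define the *Macaulay operator*
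$$\operatorname{Mac}_r(T):\mathcal X^{\mathcal I_r}\to\mathcal Y^{\mathcal I_{r-1}},\qquad(\operatorname{Mac}_r(T)w)_\beta=\sum_iT_iw_{\beta+e_i}.$$
For $z\in\mathbb C^k$ and $v\in\mathcal X$, it satisfies
$$\operatorname{Mac}_r(T)(z^\alpha v)_{\alpha\in\mathcal I_r}=\Big(z^\beta\sum_iz_iT_iv\Big)_{\beta\in\mathcal I_{r-1}}.\tag{3}$$

Identify $\mathbb C^N$ with the polynomials in $x$ of degree less than $N$. Let $J_i:\mathbb C^N\to\mathbb C^{N+k-1}$ be multiplication by $x^{i-1}$, for $1\le i\le k$.

**Lemma 5.** *For some $r$, the matrix $\operatorname{Mac}_r(J)$ is injective.*

*Proof.* For $z\ne0$, the matrix $J(z)=\sum z_iJ_i$ is multiplication by a nonzero polynomial, so it is injective. Its maximal minors therefore have no common zero except $0$. By the Nullstellensatz, the homogeneous ideal they generate contains all monomials of some degree $r\ge N$.

Using adjugates of the maximal square submatrices, we obtain for each $\alpha\in\mathcal I_r$ a matrix polynomial $Y_\alpha(z)=\sum_{\beta\in\mathcal I_{r-1}}Y_{\alpha\beta}z^\beta$ with
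$$Y_\alpha(z)J(z)=z^\alpha I_N .$$
Comparing coefficients shows that $(Y_{\alpha\beta})$ is a left inverse of $\operatorname{Mac}_r(J)$. ∎

**Proposition 6.** *Let $\Gamma=M_0\mathbb Z^{2m}$ be non-rational with $n\operatorname{vol}\Gamma>d$. For every $k$ there are $r\ge1$ and $h_1,\dots,h_k\in\mathcal H^{n\times d}$ such that $\operatorname{Mac}_r(D_{h_1}(M_0),\dots,D_{h_k}(M_0))$ is bounded below.*

*Proof.* We suppress $M_0$. Let $\mathcal B$ be the norm closure of the operators $\operatorname{Op}(a)$ with scalar $a\in\ell^1$. This is a non-rational noncommutative torus in its regular representation, which is faithful since $\mathbb Z^{2m}$ is amenable. Its canonical trace is $\tau(b)=\langle b\delta,\delta\rangle$.

By [JL, Theorem 5.1], some $\psi_1,\dots,\psi_u\in S_0$ generate a multi-window frame for $L^2(\mathbb R^m)$ over $\Gamma$. Regard $\psi$ as a row, so that $D_\psi:(\ell^2)^u\to L^2$ is onto. Put
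$$V=(D_\psi D_\psi^*)^{-1/2}D_\psi=D_\psi\,\chi(D_\psi^*D_\psi).$$
Here $\chi(0)=0$ and $\chi(x)=x^{-1/2}$ for $x>0$, which defines a continuous function on the spectrum of $D_\psi^*D_\psi$. So $\Pi=V^*V$ is a projection in $M_u(\mathcal B)$. The operator $V$ is the synthesis operator of the canonical Parseval windows $\tilde\psi_i$. Thus (F1) gives
$$\tau(\Pi)=\sum_i\|\tilde\psi_i\|_2^2=\operatorname{vol}\Gamma.$$

Choose $N$ so large that $d/N<n\operatorname{vol}\Gamma/(N+k-1)$. By (F4), there is a projection $E$ in a matrix algebra over $\mathcal B$ whose trace lies strictly between these two numbers. Again by (F4), there are rectangular matrices $V_1,V_2$ over $\mathcal B$ with
$$V_1^*V_1=I_d,\qquad V_1V_1^*\le I_N\otimes E,$$
$$V_2^*V_2=I_{N+k-1}\otimes E,\qquad V_2V_2^*\le I_n\otimes\Pi .$$
Define
$$H_i=(I_n\otimes V)V_2(J_i\otimes E)V_1:(\ell^2)^d\to(L^2)^n .$$
The map $V_1$ is an isometry into $\mathbb C^N\otimes\operatorname{Ran}E$. The map $(I_n\otimes V)V_2$ is isometric on $\mathbb C^{N+k-1}\otimes\operatorname{Ran}E$. With $r$ from Lemma 5, $\operatorname{Mac}_r(H)$ is therefore bounded below by the least singular value of $\operatorname{Mac}_r(J)$.

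Each $H_i$ is $D_{I_n\otimes\psi}$ times a matrix over $\mathcal B$. By (2) and (F2), it is a norm limit of operators $D_h$ with $h\in\mathcal H^{n\times d}$. Sufficiently close approximations give the required $h_i$. ∎

## 4. Joint approximate eigenvalues form a null set

Fix a compact set $K\subset\mathrm{GL}_{2m}(\mathbb R)$ whose matrix entries are bounded in modulus by $R$. Let $\Omega$ be the set of complex $2m\times2m$ matrices with entries bounded in modulus by $3R$. We extend $\sigma$ complex-bilinearly.

A *Gaussian family* is a family of matrices $a_M(j)$, $j\in\mathbb Z^{2m}$, of fixed size, each entire in $M\in\mathbb C^{2m\times2m}$, such that for some $C,c>0$,
$$\|a_M(j)\|\le Ce^{-c|j|^2}\quad(M\in K),\qquad\|a_M(j)\|\le Ce^{C|j|^2}\quad(M\in\Omega).\tag{4}$$

**Lemma 7.** *If $f,g$ have entries in $\mathcal G$, then $a^{f,g}$ extends to a Gaussian family.*

*Proof.* We may assume that $f,g$ are scalar. Then $a_M^{f,g}(j)=F(Mj)$, where $F(x)=\langle\rho(x)g,f\rangle$. The inversion formula for the short-time Fourier transform gives
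$$F(x)=\iint\langle g,\rho(u)\varphi\rangle\,\overline{\langle f,\rho(v)\varphi\rangle}\;e^{\pi i\sigma(x,u)-\pi i\sigma(v,x+u)-\frac\pi2(x+u-v)\cdot(x+u-v)}\,du\,dv .$$
For real $x$, this is bounded by a convolution of three Gaussians. Hence $|F(x)|\le Ce^{-c|x|^2}$.

For complex $x$, the exponential is entire in $x$ and has modulus at most $\exp(C|x|^2+C|x|(|u|+|v|))$. Hence $F$ extends to an entire function with $|F(x)|\le Ce^{C|x|^2}$. These two estimates imply (4). ∎

**Proposition 8.** *Let $k=36m^2+8m+1$. Let $a,b$ be Gaussian families of sizes $t'\times t'$ and $t'\times t$, with $\|a_M\|_1\le\frac12$ on $K$. Let $L_1,\dots,L_k$ be constant $t\times t'$ matrices, and put*
$$U_i(M)=L_i\,(I-\operatorname{Op}_M(a_M))^{-1}\operatorname{Op}_M(b_M).$$
*Let $\mathcal Z$ be the set of $z\in\mathbb C^k$ for which there are $M\in K$ and unit vectors $w_s$ with*
$$\lim_{s\to\infty}(U_i(M)-z_i)w_s=0\qquad(1\le i\le k).$$
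*Then $\mathcal Z$ has Lebesgue measure zero.*

The operators $U_i(M)$ need not commute.

*Proof.* Let $\ell$ be a large integer. Constants $C,c>0$ may change from line to line, but do not depend on $\ell$ or $M$. For $\alpha\in\{0,\dots,\ell-1\}^k$, write $U^\alpha=U_1^{\alpha_1}\cdots U_k^{\alpha_k}$.

**Step 1: truncation.** Let $\tilde a,\tilde b$ be the truncations of $a,b$ to $|j|_\infty\le\ell$. With all products and powers taken for $\natural_M$, put
$$u_{i,M}=L_i\sum_{\nu=0}^{\ell^2-1}\tilde a_M^{\,\nu}\,\tilde b_M,\qquad u_M^\alpha=u_{1,M}^{\alpha_1}\cdots u_{k,M}^{\alpha_k}.$$
On $K$, the first bound in (4) and the Neumann series give
$$\|U_i(M)-\operatorname{Op}_M(u_{i,M})\|\le Ce^{-c\ell^2},$$
and both operators have norm at most $C$. Telescoping a product of at most $k\ell$ factors gives
$$\|U^\alpha(M)-\operatorname{Op}_M(u_M^\alpha)\|\le e^{C\ell-c\ell^2}\qquad(M\in K).\tag{5}$$

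**Step 2: complex growth.** Each $u_M^\alpha(j)$ is entire in $M$. On expanding it, we get at most $\ell^{2k\ell}(2\ell+1)^{2mk\ell^3}$ terms. Each term is a product of

* at most $k\ell$ matrices $L_i$;
* at most $k\ell^3$ factors $a_M(j_\nu)$ or $b_M(j_\nu)$, where $|j_\nu|_\infty\le\ell$ and $\sum j_\nu=j$;
* the scalar $\exp(-\pi i\sum_{\nu<\nu'}\sigma(Mj_\nu,Mj_{\nu'}))$.

On $\Omega$, the matrix product has norm at most $e^{C\ell^5}$ by (4), and the scalar has modulus at most $e^{C\ell^8}$. Hence
$$u_M^\alpha(j)=0\ \text{ for }|j|_\infty>k\ell^4,\qquad\|u_M^\alpha(j)\|\le e^{C\ell^8}\ \text{ for }M\in\Omega.\tag{6}$$

**Step 3: the auxiliary polynomial.** We seek scalars $c_\alpha$ such that, for every $j$, all Taylor coefficients of total degree less than $\ell^9$ of
$$v_M(j)=\sum_\alpha c_\alpha u_M^\alpha(j)$$
vanish at $M=0$. The number of homogeneous linear conditions is at most
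$$t^2(2k\ell^4+1)^{2m}(\ell^9)^{4m^2}\le C\ell^{k-1}.$$
There are $\ell^k$ unknowns. So for large $\ell$ there is a solution with $\max|c_\alpha|=1$.

For $M\in K$, apply the Schwarz lemma to $\zeta\mapsto v_{\zeta M}(j)$ on $|\zeta|\le3$, and sum over $j$. By (6),
$$\|v_M\|_1\le3^{-\ell^9}e^{C\ell^8}.$$
Together with (5), this gives $\|\sum c_\alpha U^\alpha(M)\|\le e^{-c\ell^2}$ on $K$ for large $\ell$.

Put $\Psi_\ell(z)=\sum c_\alpha z^\alpha$. If $z\in\mathcal Z$, with corresponding $M$ and $w_s$, then $(U^\alpha(M)-z^\alpha)w_s\to0$ for every $\alpha$. Therefore
$$|\Psi_\ell(z)|\le e^{-c\ell^2}\qquad(z\in\mathcal Z).\tag{7}$$

**Step 4: the measure estimate.** Since $\|U_i(M)\|\le C$, the set $\mathcal Z$ lies in a fixed polydisc $\mathbb D$ centred at $0$. On $\mathbb D$ we have $\log|\Psi_\ell|\le C_1\ell$.

Choose $\alpha$ with $|c_\alpha|=1$. The polynomial $\Psi_\ell$ has degree less than $\ell$ in each variable. By Mahler's coefficient inequality [M], the mean of $\log|\Psi_\ell|$ over the torus $\{|z_i|=r_i\}$ is at least
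$$\log|c_\alpha r^\alpha|-k\ell\log2=\sum_i\alpha_i\log r_i-k\ell\log2 .$$
Integrating over the radii shows that its mean over $\mathbb D$ is at least $-C\ell$.

The nonnegative function $C_1\ell-\log|\Psi_\ell|$ thus has mean $O(\ell)$ on $\mathbb D$. By (7), it is at least $c\ell^2$ on $\mathcal Z$. Markov's inequality bounds the outer measure of $\mathcal Z$ by $C/\ell$. Let $\ell\to\infty$. ∎

## 5. Non-rational lattices

**Proposition 9.** *Let $\Gamma=M_0\mathbb Z^{2m}$ be non-rational with $n\operatorname{vol}\Gamma>d$. Then $M_0$ has a compact neighbourhood $K$ in $\mathrm{GL}_{2m}(\mathbb R)$ such that $\mathcal W(K)$ is large.*

*Proof.* Take $k$ as in Proposition 8, and $r,h_1,\dots,h_k$ from Proposition 6. Let $\mathbf h$ be the block matrix indexed by $\mathcal I_{r-1}\times\mathcal I_r$ whose $(\beta,\beta+e_i)$ block is $h_i$ and whose other blocks vanish. For every $M$,
$$D_{\mathbf h}(M)=\operatorname{Mac}_r(D_{h_1}(M),\dots,D_{h_k}(M)).$$
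This operator is bounded below at $M_0$. Lemma 3 gives a matrix $\mathbf f$ over $\mathcal H$ and a compact neighbourhood $K$ of $M_0$ such that
$$a_M=\delta I-a_M^{\mathbf f,\mathbf h}\quad\text{satisfies}\quad\|a_M\|_1\le\tfrac12\qquad(M\in K).$$

With $K$ and $h$ now fixed, let $g\in\mathcal G^{n\times d}$ be arbitrary. Let $\mathbf g$ be block diagonal, with one copy of $g$ for each $\beta\in\mathcal I_{r-1}$. Put $b_M=-a_M^{\mathbf f,\mathbf g}$. By Lemma 7, $a$ and $b$ are Gaussian families. Define
$$L_i:(\mathbb C^d)^{\mathcal I_r}\to(\mathbb C^d)^{\mathcal I_{r-1}},\qquad(L_iw)_\beta=w_{\beta+e_i}.$$
Let $U_i(M)$ and the null set $\mathcal Z$ be as in Proposition 8.

Suppose that $z\ne0$ and $g+z\cdot h\notin\mathcal W(K)$. Then there are $M\in K$ and unit vectors $v_s$ with $D_{g+z\cdot h}(M)v_s\to0$. Put
$$w_s=(z^\beta v_s)_{\beta\in\mathcal I_{r-1}},\qquad w_s^+=(z^\alpha v_s)_{\alpha\in\mathcal I_r}.$$
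By (3),
$$D_{\mathbf h}(M)w_s^++D_{\mathbf g}(M)w_s=\big(z^\beta D_{g+z\cdot h}(M)v_s\big)_\beta\to0 .$$
Apply $D_{\mathbf f}(M)^*$ and use (1) to get
$$(I-\operatorname{Op}_M(a_M))w_s^+-\operatorname{Op}_M(b_M)w_s\to0 .$$
Now apply $L_i(I-\operatorname{Op}_M(a_M))^{-1}$. Since $L_iw_s^+=z_iw_s$, we obtain
$$(z_i-U_i(M))w_s\to0\qquad(1\le i\le k).$$
The norm of $w_s$ is a positive constant, so $z\in\mathcal Z$.

Thus $g+z\cdot h\in\mathcal W(K)$ for all $z$ outside the null set $\mathcal Z\cup\{0\}$. ∎

## 6. Rational lattices

Let $\Lambda$ be rational. By the normal form for integral alternating forms, the symplectic class of $\Lambda^\circ$ contains a lattice
$$\Gamma_0=A\mathbb Z^m\times\mathbb Z^m,\qquad A=QP^{-1},\quad P=\operatorname{diag}(p_i),\quad Q=\operatorname{diag}(q_i),$$
where $p_i,q_i$ are coprime positive integers. We have
$$\Gamma_0^\circ=\mathbb Z^m\times A^{-1}\mathbb Z^m,\qquad\Gamma_0\cap\Gamma_0^\circ=Q\mathbb Z^m\times P\mathbb Z^m.$$
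Hence $p=\prod p_i$, $q=\prod q_i$ and $\operatorname{vol}\Lambda=p/q$. There are only finitely many symplectic classes with given $p,q$, and so countably many rational classes in all.

### The Zibulski–Zeevi matrix

We recall the matrix criterion of [ZZ]. For integer vectors $a,b$ with $0\le a_i<q_i$ and $0\le b_i<p_i$, put
$$Z_g(t,\xi)_{ab}=\sum_{y\in t+a-Ab+Q\mathbb Z^m}g(y)e^{-2\pi i\xi\cdot y}.$$
These blocks form an $nq\times dp$ matrix. By (F2), it is continuous in $(t,\xi)$ and bounded by $C\|g\|_{S_0}$.

After absorbing unimodular constants into $c$, we can write
$$F(t):=(D_g^{\Gamma_0}c)(t)=\sum_{j\in\mathbb Z^m}g(t-Aj)C_j(t),\qquad C_j(t)=\sum_lc(j,l)e^{2\pi il\cdot t}.$$
Substituting $j=b+Pv$ gives
$$\sum_uF(t+a+Qu)e^{-2\pi i\xi\cdot(t+a+Qu)}=\sum_bZ_g(t,\xi)_{ab}\sum_vC_{b+Pv}(t)e^{-2\pi i\xi\cdot(Ab+Qv)} .$$
The transforms of $F$ and $c$ in this formula are constant multiples of unitaries onto vector-valued $L^2$ of any translate of the box
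$$\mathcal Q=[0,1]^m\times Q^{-1}[0,1]^m.$$
So $D_g^{\Gamma_0}$ is bounded below if and only if $Z_g$ is injective at every point of $\mathcal Q$, or equivalently at every point of $\mathbb R^{2m}$.

By coprimality, the $pq$ cosets $a-Ab+Q\mathbb Z^m$ are distinct. Using bump functions, we conclude that
$$h\mapsto Z_h(t,\xi)\ \text{ maps }\mathcal S^{n\times d}\text{ onto }\mathbb C^{nq\times dp}\text{ for every }(t,\xi).\tag{8}$$

### Moving the lattice

Let $\mathrm{Mp}$ be the metaplectic double cover of $\mathrm{Sp}(2m,\mathbb R)$, of dimension $m(2m+1)$. Its representation $\mu$ satisfies $\mu(S)\rho(u)\mu(S)^{-1}=\rho(Su)$, and $S\mapsto\mu(S)f$ is smooth into $\mathcal S$ for $f\in\mathcal S$; see [F, Chapter 4]. The change-of-window estimate
$$\|\mu(S)f\|_{S_0}\le C\|\mu(S)^{-1}\varphi\|_{S_0}\|f\|_{S_0}$$
shows that $\mu$ is locally uniformly bounded on $S_0$. Put
$$\Phi_g(S,t,\xi)=Z_{\mu(S)^{-1}g}(t,\xi).$$
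This map is smooth for Schwartz $g$. It is bounded by $C\|g\|_{S_0}$ on compact sets, and hence is continuous for every $g\in S_0^{n\times d}$. Since $D_g^{S\Gamma_0}$ is unitarily equivalent to $D_{\mu(S)^{-1}g}^{\Gamma_0}$,
$$g\text{ is an }S\Gamma_0^\circ\text{-frame}\iff\Phi_g(S,\cdot,\cdot)\text{ is everywhere injective}.\tag{9}$$
Injectivity on $\mathcal Q$ again suffices.

Assume $\Delta=nq-dp\ge0$. For $1\le j\le dp$, the matrices of rank $dp-j$ form a submanifold $\Sigma_j\subset\mathbb C^{nq\times dp}$ of real codimension $2j(\Delta+j)$.

**Proposition 10.** *Let $Y$ be a smooth manifold with $\dim Y+2m<2(\Delta+1)$, let $S:Y\to\mathrm{Mp}$ be smooth, and let $Y_0\subset Y$ be compact. The set of windows that are $S(y)\Gamma_0^\circ$-frames for all $y\in Y_0$ is large.*

*Proof.* The set is open by Lemma 3 and compactness.

By (8), density of $\mathcal H$, and compactness, there are $h_1,\dots,h_k\in\mathcal H^{n\times d}$ such that the matrices $\Phi_{h_i}(S(y),t,\xi)$ span $\mathbb C^{nq\times dp}$ at every point of an open neighbourhood $O$ of $Y_0\times\mathcal Q$. For any Schwartz window $g$, the map
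$$O\times\mathbb C^k\to\mathbb C^{nq\times dp},\qquad(y,t,\xi,z)\mapsto\Phi_{g+z\cdot h}(S(y),t,\xi),$$
is then a submersion. The preimage of each $\Sigma_j$ is a submanifold of dimension at most
$$\dim Y+2m+2k-2(\Delta+1)<2k.$$
Its projection to $\mathbb C^k$ is a null set. Now apply (9). ∎

**Proposition 11.** *Suppose that $\Delta\ge0$ and $2(\Delta+1)\le\kappa:=m(2m+3)$. The set $\mathcal U$ of $g\in X$ that are $S\Gamma_0^\circ$-frames for all $S$ is nowhere dense in $X$.*

*Proof.* Let $g$ have entries in $C_c^\infty$. Since such windows are dense, it suffices to find interior points of $X\setminus\mathcal U$ arbitrarily close to $g$.

Unitary dilations are homeomorphisms of $X$ that preserve $\mathcal U$. We may therefore assume that $g$ is supported inside $\prod_i(-\frac1{2p_i},\frac1{2p_i})$. Put $t_0=(\frac1{2p_i})_i$. Then $g$ vanishes near all the cosets $t_0+a-Ab+Q\mathbb Z^m$, since they lie in $t_0+P^{-1}\mathbb Z^m$.

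Consider the point $x_0=(1,t_0,0)$ of the $\kappa$-dimensional manifold $\mathrm{Mp}\times\mathbb R^{2m}$. In suitable coordinates, the first partial derivatives of $\Phi_h$ at $x_0$ are $Z_{T_ih}(t_0,0)$, $1\le i\le\kappa$. Up to nonzero constants, the operators $T_i$ are
$$y_j,\qquad\partial_j,\qquad y_jy_l\ \ (j\le l),\qquad\partial_j\partial_l\ \ (j\le l),\qquad y_j\partial_l+\tfrac12\delta_{jl}.$$
The first two types come from differentiating in $\xi$ and $t$. The others are the infinitesimal generators of $\mu$. Together with $T_0=1$, these operators are linearly independent over $\mathbb C$. They are differential operators, so $\Phi_g$ and its differential both vanish at $x_0$.

We claim that the map
$$(C_c^\infty)^{n\times d}\to(\mathbb C^{nq\times dp})^{\kappa+1},\qquad h\mapsto(Z_{T_ih}(t_0,0))_{i=0}^\kappa,$$
is onto. It suffices to treat scalar $h$. Suppose that
$$\sum_{i,a,b}c_{iab}Z_{T_ih}(t_0,0)_{ab}=0\quad\text{for all }h.$$
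Fix $a,b$, and test with functions supported near a single point of $t_0+a-Ab+Q\mathbb Z^m$. This shows that all coefficients of the differential operator $\sum_ic_{iab}T_i$ vanish on that coset. These coefficients are polynomials, so they vanish identically. Hence all $c_{iab}=0$, which proves the claim.

We can thus prescribe the value and differential of $\Phi_h$ at $x_0$. Since $\operatorname{codim}\Sigma_1=2(\Delta+1)\le\kappa$, we may choose $h$ so that $\Phi_h$ meets $\Sigma_1$ transversally at $x_0$. The manifold $\Sigma_1$ is invariant under positive scaling. Therefore $\Phi_{g+\varepsilon h}$ also meets it transversally at $x_0$, for every $\varepsilon>0$.

Fix $\varepsilon$. Near the intersection point, write $\Sigma_1=F^{-1}(0)$ with $F$ a submersion into $\mathbb R^{2(\Delta+1)}$. By transversality, there are a small closed ball $\mathbb B$ about $0\in\mathbb R^{2(\Delta+1)}$ and a smooth map $\iota:\mathbb B\to\mathrm{Mp}\times\mathbb R^{2m}$ with
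$$F\circ\Phi_{g+\varepsilon h}\circ\iota=\mathrm{id}_{\mathbb B}.$$
If $g'$ is sufficiently close to $g+\varepsilon h$ in $S_0^{n\times d}$, then $x\mapsto x-F(\Phi_{g'}(\iota(x)))$ maps $\mathbb B$ continuously into itself. By Brouwer's theorem it has a fixed point, so $\Phi_{g'}$ meets $\Sigma_1$. By (9), $g'\notin\mathcal U$.

Thus $g+\varepsilon h$ is an interior point of $X\setminus\mathcal U$ for every $\varepsilon>0$. ∎

## 7. Proofs of the main results

**Proof of Theorem 1(1).** By Lemma 4, it suffices to find countably many large sets whose common members are frames for all favourable subgroups.

*Type (b).* Consider the matrices $M$ for which $M\mathbb Z^{2m}$ is non-rational and $n|\det M|>d$. By the Lindelöf property, countably many of the neighbourhoods $K$ from Proposition 9 cover them. By (F1), a window in all the corresponding large sets $\mathcal W(K)$ is a frame for every lattice of type (b).

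*Type (a).* The same window works for every non-discrete closed cocompact $\Lambda$. Indeed, $\Lambda^\circ$ is discrete of rank less than $2m$. Extend a $\mathbb Z$-basis of $\Lambda^\circ$ to a real basis $v_1,\dots,v_{2m}$ of $\mathbb R^{2m}$, with $v_{2m}$ one of the added vectors. Some $\sigma(v_i,v_{2m})$ is nonzero.

Replace $v_{2m}$ by $tv_{2m}$, with $t$ large and $t\sigma(v_i,v_{2m})$ irrational. The resulting lattice $\Gamma\supset\Lambda^\circ$ is non-rational and satisfies $n\operatorname{vol}\Gamma>d$. So $D_g^\Gamma$ is bounded below, and therefore so is its restriction $D_g^{\Lambda^\circ}$. Apply (F1).

*Type (c).* For each of the countably many classes of type (c), apply Proposition 10 with $Y=\mathrm{Mp}$, exhausted by countably many compact sets. Its hypothesis holds because $\dim\mathrm{Mp}+2m=m(2m+3)$. ∎

**Proof of Theorem 1(2).** Suppose first that $d\operatorname{vol}\Lambda\ge n$. Then no window in $S_0^{n\times d}$ is a $\Lambda$-frame. Otherwise, by Lemma 3, it would also be a $(1+\varepsilon)\Lambda$-frame for small $\varepsilon>0$, contradicting (F1).

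Every other non-favourable $\Lambda$ is rational with $\Delta\ge1$ and $2(\Delta+1)\le m(2m+3)$. Proposition 11 applies to it. There are only countably many such classes, so the final assertion of the theorem follows as well. ∎

**Proof of Corollary 2.** Item 1 is type (b). For the remaining items we need only consider rational lattices.

For item 2, if $p/q<2/(m(2m+3))$, then
$$\Delta+1=p(q/p-1)+1\ge q/p>m(2m+3)/2 .$$
So the lattice is favourable.

For item 3, a non-favourable lattice with $p/q\le1-\eta$ satisfies $\eta q\le\Delta<m(2m+3)/2$. This bounds $p$ and $q$, leaving finitely many classes.

For item 4, let $\alpha\beta=a/b<1$ in lowest terms. The lattices $\alpha\mathbb Z^m\times\beta\mathbb Z^m$ with this product form one orbit of the one-parameter group of symplectic dilations, which lifts to $\mathrm{Mp}$. They have $\Delta=b^m-a^m\ge m$. Since $1+2m<2(\Delta+1)$, Proposition 10 applies with $Y=\mathbb R$. Adding the resulting countably many large sets to those used above, and applying Lemma 4, completes the proof. ∎

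## References

[B] A. G. Baskakov, *Wiener's theorem and the asymptotic estimates of the elements of inverse matrices*, Funct. Anal. Appl. 24 (1990), 222–224.

[BK] Yu. Belov, A. Kulikov, *Frames for compactly supported functions with irrational density*, preprint.

[CKP] A. Caragea, M. N. Kolountzakis, G. E. Pfander, *Tilings, packings, and the existence of Schwartz-class Gabor windows*, arXiv:2608.06679.

[CLP] D. Coman, N. Levenberg, E. A. Poletsky, *Quasianalyticity and pluripolarity*, J. Amer. Math. Soc. 18 (2005), 239–252.

[CP] A. Caragea, G. Pfander, *Schwartz-class Gabor windows and the Balian–Low classification*, arXiv:2609.06255.

[DLT] J. de Dios Pont, L. Liehr, M. A. Taylor, *On the existence problem of regular Gabor frames*, arXiv:2606.26052.

[ETV] U. Enstad, H. Thiel, E. Vilalta, *Criteria for the existence of Schwartz Gabor frames over rational lattices*, arXiv:2408.03423.

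[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[FK] H. G. Feichtinger, N. Kaiblinger, *Varying the time-frequency lattice of Gabor frames*, Trans. Amer. Math. Soc. 356 (2004), 2001–2023.

[G] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[JL] M. S. Jakobsen, F. Luef, *Duality of Gabor frames and Heisenberg modules*, arXiv:1806.05616.

[LW] F. Luef, X. Wang, *Gaussian Gabor frames, Seshadri constants and generalized Buser–Sarnak invariants*, arXiv:2107.04988.

[M] K. Mahler, *On some inequalities for polynomials in several variables*, J. London Math. Soc. 37 (1962), 341–344.

[PR] G. E. Pfander, P. Rashkov, *Remarks on multivariate Gaussian Gabor frames*, arXiv:1008.3517.

[R1] M. A. Rieffel, *C\*-algebras associated with irrational rotations*, Pacific J. Math. 93 (1981), 415–429.

[R2] M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988), 257–338.

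[ZZ] M. Zibulski, Y. Y. Zeevi, *Analysis of multiwindow Gabor-type schemes by frame methods*, Appl. Comput. Harmon. Anal. 4 (1997), 188–221.
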